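\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\extd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\Mor}{{\rm Mor}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\AG}{{}_A\mathcal{G}}
\newcommand{\AGA}{{}_A\mathcal{G}_A}
\newcommand{\dn}{\nabla\mkern-12mu\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Bianchi identities via right multiplication]{Quantum Bianchi identities and monoidal DG categories via right multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative geometry, bimodule connection, Bianchi identity, DG category, monoidal category, characteristic class}

\begin{abstract}
We give a short proof of the theorem of Beggs and Majid that extendable bimodule connections with bimodule curvature form a monoidal DG category in which the Bianchi identity holds. Right multiplication $r_\omega$ by a differential form is treated as a morphism of left modules. The conditions on an object then reduce to the single equation $\dn(r_\omega)=r_{\extd\omega}$, and the morphisms are the graded commutant of the $r_\omega$. This replaces the inductive calculations and string diagrams of the original proof, with no additional hypotheses. We also prove the underlying theorem for left connections and the independence of characteristic numbers from the connection.
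\end{abstract}

\maketitle

\section{Introduction}

Over a noncommutative algebra $A$, connections on two bimodules do not in general give a connection on their tensor product. The usual remedy is a `bimodule connection' \cite{DVM,Mou,BDMS}, which comes with a generalised braiding $\sigma_E:E\otimes_A\Omega^1\to\Omega^1\otimes_AE$. Beggs and Majid \cite{BM} organised the curvature theory of such connections in two layers. The first is a DG category $\AG$ of left connections, whose differential $\dn$ kills the curvature and squares to the commutator with it. The second is a monoidal DG category $\AGA$ with the same properties, built from bimodule connections for which $\sigma_E$ extends to all forms and the curvature is a bimodule map. The existence of this structure, \cite[Theorems 3.2, 5.5 and 5.7]{BM}, is the main theorem that we reprove. We include the remaining theorem of that paper, \cite[Theorem 4.3]{BM} on characteristic classes, as well.

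Most of the work in \cite{BM} lies in the second layer. There is an induction on degree to differentiate $\sigma_E$ and another to commute it with the curvature. Separate calculations then show that $\dn$ preserves morphisms and that a tensor product has bimodule curvature, and the other axioms are checked with string diagrams. The theory is also presented in \cite[Chapter 4]{QRG}, and the formula for the derivative of $\sigma_E$ remains a basic tool in later work such as \cite{BeBl}.

Our observation is that the first layer already does this work. For a form $\omega$, the map $r_\omega=\sigma_E(\,\cdot\otimes\omega)$ is a morphism of $\AG$ and so can be differentiated. The equation
\[ \dn(r_\omega)=r_{\extd\omega} \]
says for $\omega\in A$ that we have a bimodule connection, and for $\omega\in\extd A$ that its curvature is a bimodule map. Both sides are derivations in $\omega$, so it holds for all forms. The morphisms of $\AGA$ are those which graded-commute with every $r_\omega$, and it then takes one line each to see that they are stable under $\dn$ and include the curvature. The same equation makes $\Omega\otimes_AE$ an $\Omega$-bimodule with a two-sided Leibniz rule, so the monoidal structure is the ordinary tensor product over $\Omega$.

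We have not found this derivation in the literature, but the other ingredients are known. For the first layer we use the standard commutator argument of Connes and Karoubi \cite{Con,Kar}, recalled recently in \cite{Asc}, and claim no improvement on it. See \cite{PP} for curved DG categories in general. The closest work on the second layer is that of van Suijlekom and Winkel \cite[Section 2]{vSW}. They take the two-sided Leibniz rule as a definition, for bimodule direct summands of finite sums of copies of $\Omega$, and compute the connection and curvature on a tensor product over $\Omega$. We use the same computation, once we have shown that it applies to all of $\AGA$. Flat bimodule connections were treated earlier in \cite{BeBr}. For characteristic classes we keep the Chern--Weil homotopy of \cite{Kar,BM}. The lemma that it needs is shortened by using the trace in the manner of Hattori and Stallings \cite{Hat,Sta}, which avoids dual connections and projection matrices.

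Section~\ref{secpre} fixes notation, Section~\ref{secAG} treats $\AG$ and the two Bianchi identities, and Section~\ref{secchar} treats characteristic classes. Section~\ref{secAGA}, which is independent of Section~\ref{secchar}, contains the key Lemma~\ref{key} and the main Theorems~\ref{thmAGA} and~\ref{thmmon}. Section~\ref{secex} gives two examples which explain where our statements differ from the printed ones: we correct one sign, and we make explicit a condition on the field for characteristic classes. Numbered references to \cite{BM} are to its arXiv version of May 2017. None of its results is assumed.

\section{Preliminaries}\label{secpre}

Let $A$ be a unital algebra over a field $\kk$ and let $(\Omega,\extd)$ be a differential calculus on $A$, that is, a differential graded algebra with $\Omega^0=A$ which is generated by $A$ and $\extd A$. We usually omit $\wedge$ from products. Elements are homogeneous whenever their degree $|\cdot|$ appears.

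For a left $A$-module $E$ put $\Omega E=\Omega\otimes_AE$, graded by the first factor. This is a left $\Omega$-module generated by its degree zero part $E$, and we write $\omega e$ for $\omega\otimes e$. A left connection is a linear map $\nabla_E:E\to\Omega^1\otimes_AE$ with $\nabla_E(ae)=(\extd a)e+a\nabla_Ee$. It extends to $\Omega E$ by
\[ D(\omega e)=(\extd\omega)e+(-1)^{|\omega|}\omega\nabla_Ee, \]
which is well defined because $\omega a\otimes e$ and $\omega\otimes ae$ both go to $(\extd\omega)ae+(-1)^{|\omega|}\omega((\extd a)e+a\nabla_Ee)$. This is the unique linear extension satisfying
\begin{equation}\label{left}
D(\omega x)=(\extd\omega)x+(-1)^{|\omega|}\omega Dx,\qquad \omega\in\Omega,\ x\in\Omega E.
\end{equation}
Applying \eqref{left} twice gives $D^2(\omega x)=\omega D^2x$. The curvature is
\[ R_E=D^2|_E=(\extd\otimes\id-\id\wedge\nabla_E)\nabla_E. \]
We use the same letter $D$ for every module. The module $A$ carries the connection $\extd$ unless stated otherwise, so that $\Omega A=\Omega$, $D=\extd$ and $R_A=0$.

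\section{The DG category $\AG$}\label{secAG}

\begin{definition}[\cite{BM}]
The objects of $\AG$ are left $A$-modules with left connection, and $\Mor_n(E,F)$ consists of the left module maps $\psi:E\to\Omega^n\otimes_AF$. The composition and differential are
\[ \phi\circ\psi=(\id\wedge\phi)\psi,\qquad \dn(\psi)=D\psi-(\id\wedge\psi)\nabla_E. \]
\end{definition}

We identify $\psi$ with its left $\Omega$-linear extension $\omega e\mapsto\omega\psi(e)$, with no sign. Composition is then composition of maps $\Omega E\to\Omega F$, which we write as $\phi\psi$, and $R_E=D^2$ lies in $\Mor_2(E,E)$. Two morphisms are equal if they agree on $E$. As in \cite{BM}, the term `DG category' requires the Leibniz rule \eqref{leib} below but not $\dn^2=0$.

\begin{theorem}\label{thmAG}
$\AG$ is a DG category: $\dn$ maps $\Mor_n(E,F)$ to $\Mor_{n+1}(E,F)$ and
\begin{equation}\label{leib}
\dn(\phi\psi)=\phi\,\dn(\psi)+(-1)^{|\psi|}\dn(\phi)\,\psi.
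\end{equation}
Every object satisfies the 2nd Bianchi identity $\dn(R_E)=0$, and every $\psi\in\Mor_n(E,F)$ satisfies
\begin{equation}\label{square}
\dn^2(\psi)=R_F\psi-\psi R_E.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{left} we have $(D\psi-\psi D)(\omega e)=(-1)^{|\omega|}\omega\,(D\psi-\psi D)e$, since the terms in $\extd\omega$ cancel. For $\omega\in A$ this says that $\dn(\psi)$ is a morphism, and in general it says
\begin{equation}\label{comm}
(D\psi-\psi D)x=(-1)^{|x|}\dn(\psi)x,\qquad x\in\Omega E.
\end{equation}
The three assertions follow on applying the identities
\begin{gather*}
D\phi\psi-\phi\psi D=\phi(D\psi-\psi D)+(D\phi-\phi D)\psi,\qquad DD^2-D^2D=0,\\
D(D\psi-\psi D)+(D\psi-\psi D)D=D^2\psi-\psi D^2
\end{gather*}
to $e\in E$ and using \eqref{comm}.
\end{proof}

\begin{corollary}[1st Bianchi identity]
A left connection $\nabla$ on $\Omega^1$ with torsion $T=\wedge\nabla-\extd$ satisfies $\wedge R_{\Omega^1}=\extd T-(\id\wedge T)\nabla$.
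\end{corollary}

\begin{proof}
As in \cite[Example 3.3]{BM}, view the identity of $\Omega^1$ as $\iota\in\Mor_1(\Omega^1,A)$. Then $\dn(\iota)=\extd-\wedge\nabla=-T$, so \eqref{square} gives $\dn(T)=\iota R_{\Omega^1}$, which is the claim.
\end{proof}

\section{Characteristic classes}\label{secchar}

Fix an $N$-cycle, meaning a linear map $\int:\Omega^N\to\kk$ which vanishes on exact forms and graded commutators. Evaluation at $1$ identifies $\Mor(A,A)$ with $\Omega$, reversing products and turning $\dn$ into $\extd$. We may therefore regard $\int$ as a functional on $\Mor_N(A,A)$ which vanishes on graded commutators and on the image of $\dn$.

Let $E$ be finitely generated projective. A dual basis is a finite family of left module maps $u_i:A\to E$, $v_i:E\to A$ with $\sum_iu_iv_i=\id$. In these terms the trace of \cite{BM} is
\[ \Tr(\theta)=\sum_i\int v_i\theta u_i,\qquad\theta\in\Mor_N(E,E). \]
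It does not involve a connection on $E$.

\begin{lemma}\label{trace}
$\Tr$ is independent of the dual basis, and $\Tr(\dn(\theta))=0$ for every connection on $E$ and every $\theta\in\Mor_{N-1}(E,E)$.
\end{lemma}

\begin{proof}
For $u\in\Mor(A,E)$ and $v\in\Mor(E,A)$ of total degree $N$,
\[ \Tr(uv)=\sum_i\int(v_iu)(vu_i)=(-1)^{|u||v|}\sum_i\int vu_iv_iu=(-1)^{|u||v|}\int vu. \]
Every endomorphism $\theta=\sum_i(\theta u_i)v_i$ is a sum of products $uv$ with $|v|=0$, so the first claim follows. For such a product of degree $N-1$, \eqref{leib} gives
\[ \Tr(\dn(uv))=\Tr\big(\dn(u)v+u\dn(v)\big)=\int\big(v\dn(u)+(-1)^{|u|}\dn(v)u\big)=\int\dn(vu)=0.\qedhere \]
\end{proof}

\begin{theorem}\label{thmchern}
Let $E$ be finitely generated projective, let $\int$ be a $2n$-cycle, and let $\kk$ have characteristic zero or greater than $2n$. Then $\Tr(R_E^n)$ is the same for all left connections on $E$.
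\end{theorem}

\begin{proof}
Any second connection is $\nabla_E+\alpha$ with $\alpha\in\Mor_1(E,E)$. For $t\in\kk$ the connection $\nabla_E+t\alpha$ has extension $D_tx=Dx+(-1)^{|x|}t\alpha x$. Hence its curvature and differential satisfy
\[ R_t=R_E+t\dn(\alpha)-t^2\alpha^2,\qquad \dn_t(\alpha)=\dn(\alpha)-2t\alpha^2=\tfrac{\extd}{\extd t}R_t. \]
Thus $f(t)=\Tr(R_t^n)$ is a polynomial of degree at most $2n$. By \eqref{leib}, the Bianchi identity and Lemma~\ref{trace},
\[ f'(t)=\Tr\Big(\dn_t\Big(\sum_{j=0}^{n-1}R_t^j\,\alpha\,R_t^{n-1-j}\Big)\Big)=0 \]
for all $t\in\kk$. As $\kk$ has more than $2n$ elements and $1,\dots,2n$ are invertible in it, $f$ is constant.
\end{proof}

The proof in \cite{BM} uses a real parameter and so is implicitly in characteristic zero. Section~\ref{exchar} shows that the statement is false over an arbitrary field.

\section{The DG category $\AGA$}\label{secAGA}

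In this section $\kk$ is arbitrary. No bimodule is assumed projective or finitely generated, and no braiding is assumed invertible.

\subsection{Extendability and right multiplication}

A left connection on an $A$-bimodule $E$ is a \emph{bimodule connection} if there is a bimodule map $\sigma_E:E\otimes_A\Omega^1\to\Omega^1\otimes_AE$ with
\begin{equation}\label{bimod}
\nabla_E(ea)-(\nabla_Ee)a=\sigma_E(e\otimes\extd a).
\end{equation}
It is \emph{extendable} \cite{BM} if $\sigma_E$ extends to a degree-preserving bimodule map $E\otimes_A\Omega\to\Omega\otimes_AE$ such that
\begin{equation}\label{ext}
\sigma_E(e\otimes1)=1\otimes e,\qquad \sigma_E(e\otimes\omega\eta)=(\id\wedge\sigma_E)(\sigma_E(e\otimes\omega)\otimes\eta).
\end{equation}

Given any degree-preserving bimodule map obeying \eqref{ext}, define morphisms of $\AG$ by
\[ r_\omega\in\Mor_{|\omega|}(E,E),\qquad r_\omega(e)=\sigma_E(e\otimes\omega). \]
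Then \eqref{ext} reads $r_1=\id$ and $r_{\omega\eta}=r_\eta r_\omega$. In other words, $x\omega=r_\omega(x)$ makes $\Omega E$ a graded $\Omega$-bimodule, extending its right $A$-action. Conversely, any such right action gives a bimodule map $\sigma_E(e\otimes\omega)=e\omega$ obeying \eqref{ext}.

\begin{lemma}\label{key}
Let $E$ be a bimodule with a left connection and with a right action of $\Omega$ on $\Omega E$ as above. The following are equivalent:
\begin{enumerate}
\item $(\nabla_E,\sigma_E)$ is a bimodule connection and $R_E$ is a right $A$-module map;
\item $\dn(r_\omega)=r_{\extd\omega}$ for all $\omega\in\Omega$;
\item $D(x\omega)=(Dx)\omega+(-1)^{|x|}x\,\extd\omega$ for all $x\in\Omega E$ and $\omega\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (2) and (3) are equivalent by \eqref{comm}. Equation \eqref{bimod} is (2) for $\omega=a\in A$. When it holds, \eqref{square} gives
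\[ \dn(r_{\extd a})=\dn^2(r_a)=R_Er_a-r_aR_E, \]
so right linearity of $R_E$ is (2) for all $\omega=\extd a$. Thus (1) says exactly that (2) holds on the generators of $\Omega$. Finally, if (2) holds for $\omega$ and $\eta$, then by \eqref{leib}
\[ \dn(r_{\omega\eta})=\dn(r_\eta r_\omega)=r_\eta r_{\extd\omega}+(-1)^{|\omega|}r_{\extd\eta}r_\omega=r_{\extd(\omega\eta)}.\qedhere \]
\end{proof}

For $x\in E$, condition (3) is the formula for the derivative of $\sigma_E$ found in \cite[Lemma 5.2]{BM}.

\subsection{$\AGA$ as a commutant}

\begin{definition}[\cite{BM}]
The objects of $\AGA$ are bimodules with an extendable bimodule connection whose curvature is a bimodule map. A morphism of degree $n$ is a bimodule map $\phi:E\to\Omega^n\otimes_AF$ such that
\[ (\id\wedge\phi)\sigma_E=(-1)^n(\id\wedge\sigma_F)(\phi\otimes\id)\quad\text{on }E\otimes_A\Omega^1. \]
\end{definition}

For a morphism $\phi$ of $\AG$ between two such objects, put
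\[ [\phi,r_\omega]=\phi r_\omega-(-1)^{|\phi||\omega|}r_\omega\phi. \]
The two conditions in the definition say that $[\phi,r_\omega]=0$ for $|\omega|=0$ and $|\omega|=1$ respectively. These forms generate $\Omega$, so $\phi$ belongs to $\AGA$ if and only if $[\phi,r_\omega]=0$ for all $\omega$, that is,
\begin{equation}\label{mor}
\phi(x\omega)=(-1)^{|\phi||\omega|}\phi(x)\omega,\qquad x\in\Omega E,\ \omega\in\Omega.
\end{equation}

\begin{theorem}\label{thmAGA}
The morphisms of $\AGA$ include the identities and the curvatures, and are closed under composition and $\dn$. Hence $\AGA$ is a DG category in which all the conclusions of Theorem~\ref{thmAG} hold.
\end{theorem}

\begin{proof}
Condition \eqref{mor} holds for identities and is preserved by composition. By \eqref{leib}, \eqref{square} and Lemma~\ref{key}(2),
\[ \dn[\phi,r_\omega]=[\phi,r_{\extd\omega}]+(-1)^{|\omega|}[\dn(\phi),r_\omega],\qquad [R_E,r_\omega]=\dn^2(r_\omega)=r_{\extd^2\omega}=0. \]
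The first equation shows that $\dn(\phi)$ belongs to $\AGA$ when $\phi$ does, and the second that $R_E$ does.
\end{proof}

\subsection{Tensor products in $\AGA$}

For objects $E,F$ of $\AGA$, the usual tensor product \cite{BDMS} is $E\otimes_AF$ with
\[ \nabla_{E\otimes F}=\nabla_E\otimes\id+(\sigma_E\otimes\id)(\id\otimes\nabla_F),\qquad \sigma_{E\otimes F}=(\sigma_E\otimes\id)(\id\otimes\sigma_F). \]
For morphisms $\phi\in\Mor_n(E,G)$ and $\psi\in\Mor_m(F,H)$ of $\AGA$, the product defined in \cite{BM} is
\[ \phi\boxtimes\psi=(\id\wedge\sigma_G\otimes\id)(\phi\otimes\psi):E\otimes_AF\to\Omega^{n+m}\otimes_AG\otimes_AH. \]

\begin{theorem}\label{thmmon}
These formulae define objects and morphisms of $\AGA$ and make it a monoidal DG category with unit $(A,\extd)$. The product is associative, preserves identities, and satisfies
\begin{align}
(\phi\boxtimes\psi)(\phi'\boxtimes\psi')&=(-1)^{|\phi||\psi'|}(\phi\phi')\boxtimes(\psi\psi'),\label{inter}\\
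\dn(\phi\boxtimes\psi)&=\dn(\phi)\boxtimes\psi+(-1)^{|\phi|}\phi\boxtimes\dn(\psi),\label{dtens}\\
R_{E\otimes F}&=R_E\boxtimes\id+\id\boxtimes R_F.\label{Rtens}
\end{align}
\end{theorem}

\begin{proof}
Since $\Omega F=\Omega\otimes_AF$, there is a canonical identification
\[ \Omega E\otimes_\Omega\Omega F=\Omega E\otimes_AF=\Omega(E\otimes_AF),\qquad \xi e\otimes\eta f=\xi\,\sigma_E(e\otimes\eta)\otimes f. \]
The left side is a graded $\Omega$-bimodule, and its right action $(e\otimes f)\omega=e\otimes\sigma_F(f\otimes\omega)$ corresponds to $\sigma_{E\otimes F}$. Define on it
\begin{equation}\label{Dtens}
D(x\otimes y)=Dx\otimes y+(-1)^{|x|}x\otimes Dy.
\end{equation}
This is well defined because, by Lemma~\ref{key}(3) for $E$ and \eqref{left} for $F$, both $x\omega\otimes y$ and $x\otimes\omega y$ go to
\[ Dx\otimes\omega y+(-1)^{|x|}x\otimes(\extd\omega)y+(-1)^{|x|+|\omega|}x\otimes\omega Dy. \]
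It inherits \eqref{left} from the first factor and equals $\nabla_{E\otimes F}$ in degree zero, so $\nabla_{E\otimes F}$ is a connection with extension $D$. It inherits Lemma~\ref{key}(3) from the second factor, so $E\otimes_AF$ is an object of $\AGA$ by that lemma.

Similarly, consider the map
\begin{equation}\label{box}
x\otimes y\mapsto(-1)^{|\phi||y|}\phi x\otimes\psi y.
\end{equation}
It is well defined because, by \eqref{mor} for $\phi$, both $x\omega\otimes y$ and $x\otimes\omega y$ go to $(-1)^{|\phi|(|\omega|+|y|)}\phi x\otimes\omega\,\psi y$. It is left $\Omega$-linear and sends $e\otimes f$ to $\phi e\otimes\psi f$, so it is $\phi\boxtimes\psi$. Replacing $y$ by $y\omega$ multiplies its value on the right by $(-1)^{(|\phi|+|\psi|)|\omega|}\omega$, so it satisfies \eqref{mor}. Clearly $\id\boxtimes\id=\id$.

The three identities need only be checked on $e\otimes f$, where \eqref{Dtens} and \eqref{box} give
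\begin{align*}
(\phi\boxtimes\psi)(\phi'e\otimes\psi'f)&=(-1)^{|\phi||\psi'|}\phi\phi'e\otimes\psi\psi'f,\\
D(\phi e\otimes\psi f)-(\phi\boxtimes\psi)D(e\otimes f)&=(D\phi-\phi D)e\otimes\psi f+(-1)^{|\phi|}\phi e\otimes(D\psi-\psi D)f,\\
D^2(e\otimes f)&=D^2e\otimes f-De\otimes Df+De\otimes Df+e\otimes D^2f.
\end{align*}

For the associativity and unit isomorphisms we take those of $\otimes_\Omega$. They are $\Omega$-bimodule maps of degree zero, hence morphisms of $\AGA$, and they satisfy the pentagon and triangle axioms. With either bracketing, a triple product $\phi\boxtimes\psi\boxtimes\chi$ sends $e\otimes f\otimes h$ to $\phi e\otimes\psi f\otimes\chi h$, and the connection sends it to $De\otimes f\otimes h+e\otimes Df\otimes h+e\otimes f\otimes Dh$. So the associativity isomorphism is natural and intertwines the connections. The same holds for the unit isomorphisms, as one sees on $1\otimes e$ and $e\otimes1$ using $\extd1=0$.
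\end{proof}

\begin{corollary}[Riemann antisymmetry]
If $\Omega^1$ is an object of $\AGA$ and $g\in\Omega^1\otimes_A\Omega^1$ satisfies $\nabla_{\Omega^1\otimes\Omega^1}g=0$, then
$\big(R_{\Omega^1}\otimes\id+(\sigma_{\Omega^1}\otimes\id)(\id\otimes R_{\Omega^1})\big)g=0$.
\end{corollary}

\begin{proof}
By \eqref{Rtens} the left side is $D^2g$, and $Dg=0$.
\end{proof}

The construction of \eqref{Dtens} and the computation of its square use no right action on $F$, so they are valid for any object $F$ of $\AG$. When $E$ and $F$ are flat, \eqref{Dtens} says that $\Omega E\otimes_\kk\Omega F\to\Omega(E\otimes_AF)$ is a cochain map. The induced map on cohomology is the cup product of \cite[Proposition 5.9]{BM}.

\section{Examples}\label{secex}

\subsection{The interchange sign on the classical plane}

The exponent printed in \cite[Theorem 5.7]{BM} is, in our notation, $|\phi'||\psi|$ rather than the $|\phi||\psi'|$ of \eqref{inter}. The definitions of $\circ$ and $\boxtimes$ force the latter. Take $A=\mathbb{R}[s,t]$ with its de Rham calculus. This is graded commutative, so $r_{\extd s}$ and $r_{\extd t}$ are endomorphisms of the unit object of $\AGA$. Identifying $A\otimes_AA$ with $A$, we have
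\[ \big((r_{\extd s}\boxtimes\id)\circ(\id\boxtimes r_{\extd t})\big)(1)=\extd t\wedge\extd s,\qquad (r_{\extd s}\boxtimes r_{\extd t})(1)=\extd s\wedge\extd t. \]
These differ by a sign, although $\phi'$ and $\psi$ here have degree zero.

\subsection{A cycle in characteristic two}\label{exchar}

Let $A=\mathbb{F}_2\langle a,b\rangle$ and $\Omega=\mathbb{F}_2\langle a,b,\extd a,\extd b\rangle$ be free algebras. On words of degree two, let $\int$ take the value $1$ on the cyclic rotations of
\[ a\,\extd b\,a\,\extd b,\qquad \extd a\,b\,\extd a\,b,\qquad \extd a\,\extd b\,a\,b \]
and $0$ otherwise. It is invariant under rotation and so vanishes on commutators. Up to rotation, only two words have a differential involving these, and
\begin{align*}
\int\extd(\extd a\,b\,a\,b)&=\int(\extd a\,\extd b\,a\,b+\extd a\,b\,\extd a\,b+\extd a\,b\,a\,\extd b)=1+1+0=0,\\
\int\extd(a\,\extd b\,a\,b)&=\int(\extd a\,\extd b\,a\,b+a\,\extd b\,\extd a\,b+a\,\extd b\,a\,\extd b)=1+0+1=0.
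\end{align*}
Hence $\int$ is a $2$-cycle. On $E=A$ the connection $\extd$ has $\Tr(R_E)=0$. The connection with $\nabla_E1=a\,\extd b\otimes1$ has $R_E(1)=(\extd a\,\extd b+a\,\extd b\,a\,\extd b)\otimes1$, and so $\Tr(R_E)=1$. The condition on $\kk$ in Theorem~\ref{thmchern} therefore cannot be omitted.

\end{document}
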